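\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\calclayout

\newcommand{\rarrow}{\longrightarrow}
\newcommand{\ot}{\otimes}
\newcommand{\bu}{{\scriptscriptstyle\bullet}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cosupp}{cosupp}
\newcommand{\RHom}{\mathbb R\!\Hom}
\newcommand{\sC}{\mathsf C}
\newcommand{\sF}{\mathsf F}
\newcommand{\sT}{\mathsf T}
\newcommand{\fB}{\mathfrak B}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\id}{\mathrm{id}}

\newcommand{\Section}[1]{\bigskip\section{#1}\medskip}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Periodicity in infinite Krull dimension]
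{Cotorsion periodicity \\ and the relatively cotorsion conjecture \\
for Noetherian rings of infinite Krull dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 We show that cotorsion periodicity can fail for a hereditary cotorsion
pair generated by flat modules over a regular commutative Noetherian
domain.
 The domain is Nagata's example of infinite Krull dimension, over any
field of cardinality at least~$\aleph_\omega$.
 If $Q$ is its field of fractions, then a nonzero $Q$-vector space has
a left resolution by modules $C$ with $\Ext^n(Q,C)=0$ for all $n\ge0$.
 Consequently, the hereditary cotorsion pair generated by $Q$ and its
syzygies is not of the flat type, and the cosupport of a complex need
not lie in the union of the cosupports of its terms.
 The cardinality bound is sharp.
 We deduce that Positselski's relatively cotorsion conjecture holds for
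a commutative Noetherian base ring containing a field of cardinality at
least~$\aleph_\omega$ if and only if the ring has finite Krull
dimension.
 All the constructions are carried out in ZFC.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
\medskip

\subsection{{}}
 Let us say that a cotorsion pair $(\sF,\sC)$ in a module category has
the \emph{periodicity property} if every acyclic complex with terms
in $\sC$ has its modules of cocycles in~$\sC$.
 This is trivially true for the projective cotorsion pair.
 For the flat cotorsion pair it is a theorem of Bazzoni,
Cort\'es-Izurdiaga, and Estrada~\cite{BCE}.

 Positselski~\cite{Pos} studied the hereditary cotorsion pairs,
generated by a set, that lie between these two.
 He called such a pair \emph{of the flat type} if its coderived and
contraderived categories behave as those of the flat cotorsion pair do.
 One equivalent formulation is that the natural functor from
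the homotopy category of projective modules to the Becker coderived
category of $\sF$ is an equivalence.
 The periodicity property is a necessary
condition~\cite[Theorem~9.9]{Pos}.

 Over a commutative Noetherian ring of finite Krull dimension all these
pairs are of the flat type, because flat modules have finite projective
dimension.
 The theorems of Benson--Goodearl~\cite{BG}, Neeman~\cite{Nee2},
and~\cite{BCE} need no such finiteness.
 Nor does the classification of localizing and colocalizing
subcategories over a commutative Noetherian ring~\cite{Nee1,Nee3}.
 So one might expect Noetherianity to be enough for periodicity.
 We show that it is not.

\subsection{{}}
 Let $D$ be a commutative domain with the field of fractions~$Q$.
 A $D$-module $C$ is called \emph{weakly} (or \emph{Matlis})
\emph{cotorsion} if $\Ext^1_D(Q,C)=0$ \cite{Mat,PS}.
 We call $C$ \emph{$Q$-orthogonal} if $\Ext^n_D(Q,C)=0$ for all $n\ge0$.
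 Let $(\sF_Q,\sC_Q)$ be the cotorsion pair generated by $Q$ and its
syzygies, so $C\in\sC_Q$ if and only if $\Ext^n_D(Q,C)=0$ for
all $n\ge1$.
 This pair is hereditary and complete, and $\sF_Q$ consists of flat
modules.

 Nagata's regular Noetherian domain of infinite Krull dimension over
a field $K$ is recalled in Section~\ref{prelim-secn}.
 Our main construction gives the following.

\begin{thm} \label{main-resolution}
 Let $D$ be Nagata's domain over a field $K$ of cardinality at
least\/~$\aleph_\omega$.
 Then there is an exact sequence of $D$-modules
$$
 \dotsb\rarrow C^{-2}\rarrow C^{-1}\rarrow C^0\rarrow V\rarrow0
$$
in which all the modules $C^j$ are $Q$-orthogonal, while $V$ is
a nonzero $Q$-vector space.
\end{thm}

 Every term of this sequence belongs to~$\sC_Q$.
 However, the kernel $Z$ of the map $C^0\rarrow V$ is not even weakly
cotorsion, since $\Ext^1_D(Q,Z)\simeq V$.

\subsection{{}}
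 Let $R\rarrow A$ be a ring homomorphism such that $A$ is projective as
a left $R$-module.
 A left $A$-module $C$ is called \emph{$A/R$-cotorsion} if
$\Ext^1_A(F,C)=0$ for all flat left $A$-modules $F$ that are
$R$-projective.
 The \emph{relatively cotorsion conjecture}
\cite[Conjecture~0.2]{Pos} asserts that the resulting cotorsion pair
always has the periodicity property.
 Ten equivalent forms of it are listed in~\cite[Corollary~11.3]{Pos}.
 We say that the conjecture \emph{holds over $R$} if it holds for all
such homomorphisms $R\rarrow A$.

 We decide this question for all commutative Noetherian algebras over
large fields.

\begin{thm} \label{main-conjecture}
 Let $R$ be a commutative Noetherian ring containing a field of
cardinality at least\/~$\aleph_\omega$.
 Then the relatively cotorsion conjecture holds over $R$ if and only if
the Krull dimension of $R$ is finite.
\end{thm}

 For Nagata's domain we obtain the exact threshold.
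 Recall that the \emph{cosupport} of a complex $X^\bu$ over
a commutative Noetherian ring $R$ is the set of primes $\p$ such that
$\RHom_R(k(\p),X^\bu)\ne0$, where $k(\p)$ is the residue
field~\cite{Nee3,BIK}.

\begin{thm} \label{main-threshold}
 Let $D$ be Nagata's domain over a field~$K$.
 The following conditions are equivalent:
\begin{enumerate}
\item $|K|<\aleph_\omega$;
\item every hereditary cotorsion pair generated by a set of flat
$D$-modules is of the flat type;
\item the cotorsion pair $(\sF_Q,\sC_Q)$ is of the flat type;
\item $\cosupp X^\bu\subset\bigcup_j\cosupp X^j$ for every complex of
$D$-modules $X^\bu$;
\item the relatively cotorsion conjecture holds over~$D$;
\item it holds for the homomorphism $D\rarrow A$ whenever $A$ is
a commutative $D$-algebra that is free as a $D$-module.
\end{enumerate}
\end{thm}

 In particular, for $K=\mathbb C$ each of the conditions (2--6) is
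equivalent to $2^{\aleph_0}<\aleph_\omega$, and so is independent
of~ZFC.
 Condition~(4) says that a colocalizing subcategory of the derived
category contains every complex whose terms it contains.
 The analogous assertion for localizing subcategories is true over all
commutative Noetherian rings (Remark~\ref{support-remark}).
 Positive results on the cosupport of complexes of flat cotorsion
modules can be found in~\cite[Section~6]{NY}.

\subsection{{}}
 Let us compare this with earlier work.
 The use of the cardinals $\aleph_n$ to produce large homological
dimensions goes back to Osofsky~\cite{Oso}, who determined in this way
the projective dimension of the field of rational functions;
see also~\cite{GJ}.
 Recently, the vanishing of $\Ext$ in \emph{all} degrees has been used
to obtain counterexamples in Gorenstein homological algebra;
see~\cite{Zh}, \cite[Proposition~4.3]{DH}, and~\cite{EO}.
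 In particular, the obstruction used in~\cite{EO} is a nonzero flat
module $F$ such that $\Ext^n(F,L)=0$ for all $n\ge0$ and all projective
modules~$L$.
 A projective resolution of such a module $F$ already violates
periodicity for the cotorsion pair generated by $F$ and its syzygies.
 So a failure of periodicity over \emph{some} ring is implicit there.
 What is new here is the failure over a commutative Noetherian ring,
and Theorem~\ref{main-conjecture}.

 The construction does not use such a module~$F$.
 At a maximal ideal of large height, we write down a long, but finite,
partial resolution of a $Q$-vector space by $Q$-orthogonal modules.
 It cannot be continued indefinitely at that maximal ideal, since
the local ring has finite dimension.
 Also, a nonzero element of $D$ lies in only finitely many maximal
ideals, so no divisor can serve at all of them.
 Instead, we pass from each maximal ideal to the next one along divisors
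containing both points.
 This gives an infinite zigzag of bounded complexes.
 In its homotopy limit, the terms that are not $Q$-orthogonal cancel
in pairs.

 The rings $A$ in our counterexamples are not Noetherian.
 We do not characterize all the base rings over which the relatively
cotorsion conjecture holds, and we do not address the flaprojective
conjecture~\cite[Conjecture~0.1]{Pos}.

\Section{Preliminaries} \label{prelim-secn}

 All rings are associative and unital, and modules are left modules.
 Complexes are graded cohomologically.
 We denote the modules of cocycles of $C^\bu$ by $Z^j(C^\bu)$.
 Notice that if $C^\bu$ is acyclic and $\Ext^1(F,Z^j(C^\bu))=0$ for
all~$j$, then the complex $\Hom(F,C^\bu)$ is acyclic.

 We will use the following known results.

\begin{thm} \label{known-results}
\textup{(a)} \cite[Theorem~2.5]{BG}
 If\/ $0\to T\to L\to T\to0$ is an exact sequence of modules with $T$
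flat and $L$ projective, then $T$ is projective. \par
\textup{(b)} \cite[Theorem~5.1(2)]{BCE}
 The flat cotorsion pair over any ring has the periodicity
property. \par
\textup{(c)} \cite[Corollaire~II.3.2.7]{RG},
\cite[Th\'eor\`eme~7.10]{GJ}
 Flat modules have bounded projective dimension over a commutative
Noetherian ring of finite Krull dimension, and over any ring of
cardinality less than\/~$\aleph_\omega$. \par
\textup{(d)} \cite[Section~II.3.1]{RG}, \cite[Tag~05A9]{SP}
 Let $S\to S'$ be a faithfully flat homomorphism of commutative rings.
 If $M$ is an $S$-module and $S'\ot_SM$ is projective over $S'$, then
$M$ is projective. \par
\textup{(e)} \cite[Sections~6 and~8]{HH}
 Every commutative Noetherian local ring containing a field has
a commutative algebra that is a balanced big Cohen--Macaulay module.
 Over a regular local ring, every balanced big Cohen--Macaulay module is
faithfully flat. \qed
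\end{thm}

 The next proposition contains all the positive assertions that we need.

\begin{prop} \label{finite-dimension-prop}
 Assume that all flat $R$-modules have projective dimension at
most~$d$.
\par
\textup{(a)} Every hereditary cotorsion pair generated by a set of flat
$R$-modules is of the flat type. \par
\textup{(b)} The relatively cotorsion conjecture holds over~$R$. \par
\textup{(c)} If $R$ is commutative Noetherian, then\/
$\cosupp X^\bu\subset\bigcup_j\cosupp X^j$ for every complex of
$R$-modules~$X^\bu$.
\end{prop}

\begin{proof}
 Part~(a) is~\cite[Example~8.7]{Pos}, as such a pair is of the very flat
type.

 (b)~Let $C^\bu$ be an acyclic complex of $A/R$-cotorsion modules.
 The cotorsion pair in question is
hereditary~\cite[Proposition~11.1]{Pos}, and the $d$-th syzygy of a flat
$A$-module is flat and $R$-projective.
 Hence $\Ext_A^{d+1}(F,C^j)=0$ for all flat $A$-modules~$F$.
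 Choose an exact sequence of complexes
$$
 0\rarrow C^\bu\rarrow I_1^\bu\rarrow\dotsb\rarrow I_d^\bu\rarrow
 \widetilde C^\bu\rarrow0,
$$
where the $I_l^\bu$ are contractible complexes of injective modules.
 Then $\widetilde C^\bu$ is an acyclic complex of cotorsion modules.
 By Theorem~\ref{known-results}(b), its modules of cocycles are
cotorsion.
 Passing to cocycles preserves exactness of the sequence, so
$\Ext_A^{d+1}(F,Z^j(C^\bu))=0$ for all flat~$F$ and all~$j$.
 If $F$ is also $R$-projective, then
$\Ext^1_A(F,Z^j(C^\bu))\simeq\Ext^{d+1}_A(F,Z^{j-d}(C^\bu))=0$.

 (c)~The Koszul complex over $R_\p$ on a finite set of generators
of~$\p$ generates the same localizing subcategory as
$k(\p)$~\cite{Nee1}.
 It is quasi-isomorphic to a bounded complex $P^\bu$ of projective
$R$-modules.
 If $\Hom_R(P^\bu,X^j)$ is acyclic for all~$j$, then so is
$\Hom_R(P^\bu,X^\bu)$, since $P^\bu$ is bounded.
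\end{proof}

\begin{rem} \label{support-remark}
 The Koszul complex in the proof of part~(c) is always a bounded complex
of flat $R$-modules.
 Using the tensor product in place of $\Hom$, one sees that over any
commutative Noetherian ring the \emph{support} of a complex lies in
the union of the supports of its terms.
\end{rem}

 Let $K$ be a field, and let $\Sigma_1$, $\Sigma_2$,~\dots\ be disjoint
finite sets of variables with $0<|\Sigma_1|<|\Sigma_2|<\dotsb$.
 Let $P$ be the polynomial ring over $K$ in all these variables, and let
$\m_k\subset P$ be the prime ideal generated by~$\Sigma_k$.
 \emph{Nagata's domain} $D$ is the localization of $P$ at
the complement of $\bigcup_k\m_k$.
 It is Noetherian, and its localizations at the maximal ideals are
the regular local rings $D_k=P_{\m_k}$ of dimension~$|\Sigma_k|$
\cite[Appendix~A1, Example~1]{Nag}.
 We write $Q$ for the field of fractions of $P$ and~$D$.

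 Let $\sT$ be the smallest class of $D$-modules with the following two
properties:
\begin{itemize}
\item $\sT$ contains all modules over the rings $D_k/xD_k$, where
$k\ge1$ and $0\ne x\in P$;
\item $\sT$ is closed under products, extensions, and cokernels of
injective maps.
\end{itemize}

\begin{lem} \label{T-orthogonal}
 All the modules from\/ $\sT$ are $Q$-orthogonal.
\end{lem}

\begin{proof}
 If $xC=0$ and $x\ne0$, then $x$ acts on $\Ext^n_D(Q,C)$ both invertibly
and by zero.
 The class of $Q$-orthogonal modules has the required closure
properties.
\end{proof}

\Section{Resolutions of Reduced Powers} \label{reduced-secn}

 In this section, all functors are $Q$-linear endofunctors of
the category of $Q$-vector spaces.
 We fix a family of disjoint sets $\Lambda_i$, each of infinite regular
cardinality, and put $\Lambda=\bigsqcup_i\Lambda_i$.
 The indices $i$ are called \emph{directions}.

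 For a vector space $M$, let $\Pi_i(M)$ be the space of all functions
$\Lambda_i\rarrow M$.
 Let $E_i(M)\subset\Pi_i(M)$ consist of the functions whose support has
cardinality less than $|\Lambda_i|$, and put
$\Gamma_i(M)=\Pi_i(M)/E_i(M)$.
 We obtain a short exact sequence of exact functors
$$
 0\rarrow E_i\rarrow\Pi_i\rarrow\Gamma_i\rarrow0.
$$
 The constant functions define an injective natural transformation
$\id\rarrow\Gamma_i$.

\begin{lem} \label{commute-lemma}
 The functors $E_i$, $\Pi_i$, and\/ $\Gamma_i$ preserve products of
fewer than\/ $|\Lambda_i|$ factors.
\end{lem}

\begin{proof}
 This is obvious for~$\Pi_i$.
 For $E_i$ it follows from the regularity of~$|\Lambda_i|$, and then for
$\Gamma_i$ from the exactness of products.
\end{proof}

 For $a\in\Lambda_i$, let $e_a$ be the operator of multiplication by
the characteristic function of~$\{a\}$.
 It is a natural endomorphism of $E_i$ and $\Pi_i$, and it induces zero
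on~$\Gamma_i$.
 Now consider a composition of functors of the form $E_i$, $\Pi_i$, or
$\Gamma_i$ in pairwise distinct directions.
 We let $e_a$ act on it through the factor in the direction containing
$a$, and by zero if there is no such factor.
 By naturality, these operators commute.
 So the values of the composition are modules over the commutative
$Q$-algebra
$$
 \fB=Q[e_a\mid a\in\Lambda]\big/
 \bigl(e_a^2-e_a;\ e_ae_b\text{ for $a\ne b$ in the same }
 \Lambda_i\bigr).
$$
 The maps induced by $E_i\to\Pi_i\to\Gamma_i$, by $\id\to\Gamma_i$, and
by linear maps of the innermost argument are all $\fB$-linear.

\begin{lem} \label{product-lemma}
 Let\/ $\Phi$ be a functor preserving products of\/ $|\Lambda_i|$
factors.
 Then the space $N=\Phi(\Pi_i(M))$ is the product of its subspaces
$e_aN$, \,$a\in\Lambda_i$.
\end{lem}

\begin{proof}
 We have $N\simeq\Phi(M)^{\Lambda_i}$, and the $e_a$ are
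the projections.
\end{proof}

 A \emph{block} is a finite set of directions $J=\{i_1,\dotsc,i_r\}$
such that $|\Lambda_{i_1}|>\dotsb>|\Lambda_{i_r}|$.
 Place the two-term complex $E_i\to\Pi_i$ in the degrees $-1$ and~$0$.
 Define a functor and a complex of functors
$$
 \Gamma_J=\Gamma_{i_1}\circ\dotsb\circ\Gamma_{i_r},
 \qquad
 T_J=(E_{i_1}\to\Pi_{i_1})\circ\dotsb\circ(E_{i_r}\to\Pi_{i_r}).
$$
 Here and below, a composition of complexes of functors means its total
complex.
 Thus the directions of larger cardinality stand on the outside.
 The complex $T_J$ lies in the degrees $-r,\dotsc,0$.
 Since all the functors are exact, the natural map
$T_J\rarrow\Gamma_J$ is a surjective quasi-isomorphism.
 Its kernel $T'_J$ is a bounded acyclic complex of exact functors,
stable under the operators~$e_a$.
 By Lemma~\ref{commute-lemma}, the functor $\Gamma_J$ and the terms of
$T_J$ and $T'_J$ preserve products of fewer than $|\Lambda_{i_r}|$
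factors.

 Let $T_J^\circ\subset T_J$ be the subcomplex obtained by removing
the leftmost term $E_{i_1}\circ\dotsb\circ E_{i_r}$.
 Every term of $T_J^\circ$ is a finite direct sum of compositions, each
of which contains some~$\Pi_i$.
 All the functors standing outside this $\Pi_i$ preserve products of
$|\Lambda_i|$ factors.

\Section{Divisors Joining the Maximal Ideals} \label{divisors-secn}

 We now fix the directions.
 For every $n\ge1$, take a block $J_n$ of $2n$ directions, the blocks
being pairwise disjoint.
 The cardinalities of the sets $\Lambda_i$, \,$i\in J_n$, are
$$
 \aleph_0,\dotsc,\aleph_{2n-1}\quad\text{for $n$ even},\qquad
 \aleph_{2n+2},\dotsc,\aleph_{4n+1}\quad\text{for $n$ odd}.
$$
 So $|\Lambda|=\aleph_\omega$.
 The point of this choice is the following property:
\begin{equation} \label{high-low}
 |\Lambda_i|>|\Lambda_j|\quad\text{whenever $n$ is odd, \ $i\in J_n$, \
 and $j\in J_{n\pm1}$}.
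\end{equation}
 Let $\fB_n$ be the quotient of $\fB$ by the elements $e_a$ for all $a$
in the directions outside $J_n\cup J_{n+1}$.

 In this section we assume that $K=K_0(\Lambda)$ is a purely
transcendental extension of a field $K_0$ with the transcendence
basis~$\Lambda$.
 Choose integers $k(0)<k(1)<\dotsb$ such that $|\Sigma_{k(n)}|\ge8n+4$.
 For every $n\ge1$ and $i\in J_n$, choose variables
$s_i$, $s'_i\in\Sigma_{k(n)}$ and $t_i$, $t'_i\in\Sigma_{k(n-1)}$, in
such a way that all the chosen variables are distinct.
 Put
$$
 u_i=s_it_i,\qquad v_i=s'_it'_i,\qquad
 x_a=u_i-av_i\in P\quad\text{for }a\in\Lambda_i.
$$
 For $i\in J_n$, the divisor $x_a=0$ passes through the two closed
points $\m_{k(n-1)}$ and~$\m_{k(n)}$.

\begin{lem} \label{theta-lemma}
 There is a ring homomorphism $\theta\colon P\rarrow\fB$ such that
\par
\textup{(a)} $\theta(x_a)e_a=0$ for all $a\in\Lambda$; \par
\textup{(b)} the image of $\theta(s)$ in\/ $\fB_n$ is invertible for all
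$s\in P\setminus\m_{k(n)}$; \par
\textup{(c)} the composition of $\theta$ with\/
$\fB\rarrow\fB/(e_a\mid a\in\Lambda)=Q$ is the inclusion $P\subset Q$.
\end{lem}

\begin{proof}
 By a \emph{point} we mean a finite subset $p\subset\Lambda$ having at
most one element in each~$\Lambda_i$.
 Regard $e_a$ as the function on points equal to~$1$ if $a\in p$ and
to~$0$ otherwise.
 This identifies $\fB$ with the algebra of those $Q$-valued functions of
$p$ that depend only on $p\cap\Lambda'$, for some finite subset
$\Lambda'\subset\Lambda$.
 The algebra $\fB_n$ has the same description, with $p$ ranging over
the points in the directions $J_n\cup J_{n+1}$.
 Such a function is invertible if it vanishes nowhere.

 For a point $p$, define a $K_0$-algebra homomorphism
$\iota_p\colon P\rarrow Q$ as follows.
 It fixes all the variables and all the elements of $\Lambda\setminus p$,
and it takes an element $a\in p\cap\Lambda_i$ to $u_i/v_i$.
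 This is well-defined on $K=K_0(\Lambda)$, because the fractions
$u_i/v_i$ are algebraically independent over~$K$.
 Put $\theta(f)(p)=\iota_p(f)$.
 The coefficients of $f\in P$ lie in $K_0(\Lambda')$ for a finite
set~$\Lambda'$, so $\theta(f)\in\fB$.
 We have $\iota_p(x_a)=0$ for $a\in p$, which proves~(a).
 The map $\iota_\varnothing$ is the inclusion, which proves~(c).

 To prove~(b), let $p$ be a point in the directions $J_n\cup J_{n+1}$.
 We have to show that $\iota_p(s)\ne0$.
 Multiplying $s$ by a nonzero element of $K$, we may assume that its
coefficients lie in $K_0[\Lambda]$.
 Write $s=\sum_ds^{(d)}$, where $s^{(d)}$ is homogeneous of degree $d$
in the variables~$\Sigma_{k(n)}$.
 Then $s^{(0)}\ne0$.
 For $i\in J_n\cup J_{n+1}$, each of the monomials $u_i$ and $v_i$
contains exactly one variable from~$\Sigma_{k(n)}$.
 Hence $\iota_p(s^{(d)})$ is a homogeneous rational function of degree
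$d$ in these variables, and it suffices to check that
$\iota_p(s^{(0)})\ne0$.
 This holds because the fractions $u_i/v_i$, \,$i\in J_n\cup J_{n+1}$,
are algebraically independent over the field generated by $K$ and
the variables outside~$\Sigma_{k(n)}$.
\end{proof}

 By Lemma~\ref{theta-lemma}(b), the homomorphism $\theta$ makes every
$\fB_n$-module a $D_{k(n)}$-module, and hence a $D$-module.
 Any $\fB$-linear map from a $\fB_n$-module to a $\fB_m$-module is
$P$-linear, and therefore $D$-linear.

\begin{cor} \label{in-T-cor}
 Let $N$ be a\/ $\fB_n$-module such that
$N=\prod_{a\in\Lambda_i}e_aN$ for some direction~$i$.
 Then $N\in\sT$.
\end{cor}

\begin{proof}
 By Lemma~\ref{theta-lemma}(a), each factor $e_aN$ is a module over
$D_{k(n)}/x_aD_{k(n)}$.
\end{proof}

\Section{A Zigzag of Partial Resolutions} \label{zigzag-secn}

 The aim of this section is to prove the following refinement of
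Theorem~\ref{main-resolution}.

\begin{thm} \label{complex-X-theorem}
 Let $D$ be Nagata's domain over a field of cardinality at
least\/~$\aleph_\omega$.
 Then there is a complex of $D$-modules $X^\bu$ with terms in\/ $\sT$
such that $X^j=0$ for $j>1$, \ $H^j(X^\bu)=0$ for $j\ne0$, and
$V=H^0(X^\bu)$ is a nonzero $Q$-vector space.
\end{thm}

 We keep the assumptions of Section~\ref{divisors-secn} until the last
step of the proof.
 Abbreviate $T_{J_n}$, $T'_{J_n}$, $T^\circ_{J_n}$, and $\Gamma_{J_n}$
to $T_{[n]}$, $T'_{[n]}$, $T^\circ_{[n]}$, and~$\Gamma_{[n]}$.
 Let $c_n\colon\id\rarrow\Gamma_{[n]}$ be the natural transformation
given by constant functions.
 For $n\ge1$, define complexes of $\fB_n$-modules
\begin{alignat*}{3}
 L_n&=T_{[n+1]}T_{[n]}(Q), &\qquad
 M_n&=T_{[n+1]}\Gamma_{[n]}(Q) &\qquad&\text{for $n$ even}, \\
 L_n&=T_{[n]}\Gamma_{[n+2]}T_{[n+1]}(Q), &\qquad
 M_n&=\Gamma_{[n]}\Gamma_{[n+2]}T_{[n+1]}(Q) &&\text{for $n$ odd}.
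\end{alignat*}
 The complex $M_n$ lies in the degrees $-2n-2,\dotsc,0$.
 The map $T_{[n]}\rarrow\Gamma_{[n]}$ induces a surjective
quasi-isomorphism
$$
 \rho_n\colon L_n\rarrow M_n.
$$

 We also define morphisms $\lambda_n\colon L_{n+1}\rarrow M_n$.
 For $n$ odd, $\lambda_n$ is the composition
$$
 T_{[n+2]}T_{[n+1]}(Q)\rarrow\Gamma_{[n+2]}T_{[n+1]}(Q)
 \overset{c_n}\rarrow\Gamma_{[n]}\Gamma_{[n+2]}T_{[n+1]}(Q).
$$
 For $n$ even, choose a $Q$-linear function
$\eta_n\colon\Gamma_{[n+3]}\Gamma_{[n+2]}(Q)\rarrow Q$ that is
the identity on the constants.
 Then $\lambda_n$ is the composition
$$
 T_{[n+1]}\Gamma_{[n+3]}T_{[n+2]}(Q)\rarrow
 T_{[n+1]}\Gamma_{[n+3]}\Gamma_{[n+2]}(Q)\rarrow
 T_{[n+1]}\Gamma_{[n]}(Q),
$$
where the second map is $T_{[n+1]}(c_n\eta_n)$.
 All these maps are $\fB$-linear.
 So we have a zigzag of complexes of $D$-modules
$$
 L_1\overset{\rho_1}\rarrow M_1\overset{\lambda_1}\longleftarrow
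 L_2\overset{\rho_2}\rarrow M_2\overset{\lambda_2}\longleftarrow
 L_3\overset{\rho_3}\rarrow\dotsb
$$
 Let $W_n$ be the kernel of~$\rho_n$.
 It is an acyclic complex.

\begin{lem} \label{terms-lemma}
 For every $j>-2n-2$, the modules $M_n^j$, \,$W_n^j$, and $Z^j(W_n)$
belong to\/~$\sT$.
\end{lem}

\begin{proof}
 The complex $W_n$ is obtained from the formula for $L_n$ by replacing
$T_{[n]}$ with~$T'_{[n]}$.
 Let $W_n^\circ\subset W_n$ and $M_n^\circ\subset M_n$ be
the subcomplexes obtained by replacing $T_{[n+1]}$
with~$T^\circ_{[n+1]}$.
 They coincide with $W_n$ and $M_n$ in the degrees $j>-2n-2$.

 Every term of $W_n^\circ$ or $M_n^\circ$ is a finite direct sum of
modules of the form $\Phi(\Pi_i(M))$ with $i\in J_{n+1}$.
 For $n$ even, $\Phi$ is a composition of functors in the directions of
$J_{n+1}$ of larger cardinality than~$i$.
 For $n$ odd, $\Phi$ involves in addition $\Gamma_{[n+2]}$ and either
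$\Gamma_{[n]}$ or a term of~$T'_{[n]}$.
 By Lemma~\ref{commute-lemma} and~\eqref{high-low}, in both cases
$\Phi$ preserves products of $|\Lambda_i|$ factors.
 By Lemma~\ref{product-lemma} and Corollary~\ref{in-T-cor}, all
the terms of $W_n^\circ$ and $M_n^\circ$ belong to~$\sT$.

 The complex $W_n^\circ$ is bounded.
 It is also acyclic, since $T'_{[n]}$ is acyclic and all the functors
involved are exact.
 As $\sT$ is closed under cokernels of injective maps, induction from
the left end shows that all the modules of cocycles of $W_n^\circ$
belong to~$\sT$.
 Finally, $Z^j(W_n)=Z^j(W_n^\circ)$ for $j>-2n-2$.
\end{proof}

 Consider the canonical truncation
$$
 \tau W_n=\bigl(\dotsb\rarrow W_n^{-2n-2}\rarrow Z^{-2n-1}(W_n)
 \rarrow0\bigr)\,\subset\,W_n\,\subset\,L_n,
$$
and put $\overline L_n=L_n/\tau W_n$.
 The subcomplex $\tau W_n$ is acyclic and annihilated by~$\rho_n$.
 For $n\ge2$ it is also annihilated by $\lambda_{n-1}$, because
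$M_{n-1}$ vanishes in the degrees less than~$-2n$.
 Hence the zigzag descends to the complexes $\overline L_n$, and we keep
the notation for its arrows.

\begin{lem} \label{truncated-lemma}
 The morphism $\rho_n\colon\overline L_n\rarrow M_n$ is
a quasi-isomorphism, and it is bijective in the degrees $j\le-2n-2$.
 All the terms of\/ $\overline L_n$ and $M_n$, with the possible
exception of\/ $\overline L_n^{\,-2n-2}\simeq M_n^{-2n-2}$, belong
to\/~$\sT$.
\end{lem}

\begin{proof}
 This morphism is surjective, and its kernel is the acyclic complex
$$
 0\rarrow Z^{-2n}(W_n)\rarrow W_n^{-2n}\rarrow\dotsb\rarrow W_n^0
 \rarrow0
$$
situated in the degrees $-2n-1,\dotsc,0$.
 It remains to apply Lemma~\ref{terms-lemma} and the fact that $\sT$ is
closed under extensions.
\end{proof}

 Let $Y^\bu$ be the homotopy limit of the truncated zigzag.
 This means the cone, shifted by~$[-1]$, of the morphism
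$$
 \prod\nolimits_{n\ge1}\overline L_n\rarrow\prod\nolimits_{n\ge1}M_n,
 \qquad
 (l_n)_n\longmapsto\bigl(\rho_n(l_n)-\lambda_n(l_{n+1})\bigr)_n.
$$
 Thus $Y^j=\prod_n\overline L_n^{\,j}\oplus\prod_nM_n^{j-1}$, and
$Y^j=0$ for $j>1$.

\begin{lem} \label{cohomology-lemma}
 We have $H^0(Y^\bu)\simeq Q$ as a $D$-module, and $H^j(Y^\bu)=0$ for
$j\ne0$.
\end{lem}

\begin{proof}
 The complexes $\overline L_n$ and $M_n$ have cohomology only in
degree~$0$, where it is equal to
$$
 V_n=\Gamma_{[n+1]}\Gamma_{[n]}(Q)\quad\text{for $n$ even},\qquad
 V_n=\Gamma_{[n]}\Gamma_{[n+2]}\Gamma_{[n+1]}(Q)\quad
 \text{for $n$ odd}.
$$
 All the operators $e_a$ annihilate~$V_n$.
 By Lemma~\ref{theta-lemma}(c), the action of $D$ on $V_n$ comes from
its $Q$-vector space structure.
 The morphisms $\lambda_n$ make the spaces $V_n$ a projective system,
and the only possibly nonzero cohomology modules of $Y^\bu$ are
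$H^0(Y^\bu)=\varprojlim_nV_n$ and $H^1(Y^\bu)=\varprojlim^1_nV_n$.

 Let $n$ be even.
 The map $V_{n+2}\rarrow V_{n+1}$ is $c_{n+1}$, and the map
$V_{n+1}\rarrow V_n$ is $\Gamma_{[n+1]}(c_n\eta_n)$.
 Their composition takes $w\in V_{n+2}$ to the constant~$\eta_n(w)$.
 So the transition maps of the cofinal subsystem with even indices are
retractions onto the constants.
 Therefore $\varprojlim_nV_n=Q$ and $\varprojlim^1_nV_n=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{complex-X-theorem}]
 Suppose first that $K=K_0(\Lambda)$, as above.
 By Lemma~\ref{truncated-lemma}, all the factors in the terms of
$Y^\bu$ belong to $\sT$, except possibly the factors
$$
 \overline L_n^{\,-2n-2}\subset Y^{-2n-2}\qquad\text{and}\qquad
 M_n^{-2n-2}\subset Y^{-2n-1},\qquad n\ge1.
$$
 There is at most one such exceptional factor in each degree.
 The component $\overline L_n^{\,-2n-2}\rarrow M_n^{-2n-2}$ of
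the differential $d$ of $Y^\bu$ is $\pm\rho_n$, which is an isomorphism.
 Hence the submodules $\overline L_n^{\,-2n-2}$ and
$d(\overline L_n^{\,-2n-2})$, taken for all $n\ge1$, form an acyclic
subcomplex of~$Y^\bu$.
 In each degree, this subcomplex is a direct complement to the product
of the nonexceptional factors.
 Let $X^\bu$ be the quotient complex.
 Its terms belong to $\sT$, and its cohomology is given by
Lemma~\ref{cohomology-lemma}.

 Now let $K$ be any field with $|K|\ge\aleph_\omega$.
 Its transcendence degree over the prime field is~$|K|$.
 So $K$ is algebraic over a subfield of the form $K'=K_0(\Lambda)$.
 We mark the objects defined over $K'$ with a prime.
 Every polynomial $s\in P$ divides its norm $s'\in P'$ with respect to
a finite extension of $K'$ containing the coefficients of~$s$.
 If $s\ne0$, then $s'\ne0$; and if $s\notin\m_k$, then
$s'\notin\m'_k$.
 It follows that
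$$
 D=K\ot_{K'}D',\qquad D_k=K\ot_{K'}D'_k,\qquad Q=K\ot_{K'}Q'.
$$
 The functor $\Hom_{K'}(K,{-})$ from $D'$-modules to $D$-modules is
exact, preserves products, and takes modules over $D'_k/xD'_k$ to
modules over $D_k/xD_k$.
 Hence it takes $\sT'$ into~$\sT$.
 Applying it to the complex constructed over $K'$, we obtain the desired
complex, with $V=\Hom_{K'}(K,Q')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-resolution}]
 Put $C^j=X^j$ for $j<0$ and $C^0=Z^0(X^\bu)$.
 These modules form a resolution of~$V$.
 The modules $X^j$ are $Q$-orthogonal by Lemma~\ref{T-orthogonal}.
 So is $C^0$, as the kernel of the surjective map $X^0\rarrow X^1$.
\end{proof}

 The following form of the construction is the one used in the next
section.

\begin{cor} \label{acyclic-cor}
 Under the assumption of Theorem~\ref{complex-X-theorem}, there is
an acyclic complex of $D$-modules $N^\bu$ with the following properties:
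\begin{itemize}
\item every term of $N^\bu$ is the direct sum of a module from\/ $\sT$
and a $Q$-vector space;
\item the complex\/ $\Hom_D(Q,N^\bu)$ is not acyclic.
\end{itemize}
\end{cor}

\begin{proof}
 The $D$-module $V$ is injective.
 So the map $Z^0(X^\bu)\rarrow V$ extends to $X^0$ and defines
a quasi-isomorphism $X^\bu\rarrow V$.
 Let $N^\bu$ be its cone.
 By Lemma~\ref{T-orthogonal}, the complex $\Hom_D(Q,N^\bu)$ has a single
nonzero term $\Hom_D(Q,V)=V$.
\end{proof}

\Section{The Relatively Cotorsion Conjecture} \label{conjecture-secn}

 We need to translate Corollary~\ref{acyclic-cor} into a statement about
$A/R$-cotorsion modules.
 The next lemma allows us to impose any family of projectivity
conditions on a flat module by means of the single condition of
$R$-projectivity.

\begin{lem} \label{square-zero-lemma}
 Let $R\rarrow B$ be a ring homomorphism and $U$ be a $B$-$B$-bimodule.
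 Assume that $B$ and $U$ are projective as left $R$-modules.
 Let $A=B\ltimes(B\oplus U)$ be the trivial square-zero extension of $B$
by the bimodule $B\oplus U$.
 If $F$ is an $R$-projective flat $A$-module and\/
$\overline F=B\ot_AF$, then the $R$-module $U\ot_B\overline F$ is
projective.
\end{lem}

\begin{proof}
 The $B$-module $\overline F$ is flat, hence a direct limit of free
modules.
 So both $\overline F$ and $M=U\ot_B\overline F$ are flat $R$-modules.
 Since $F$ is flat over $A$, we have an exact sequence of $R$-modules
$$
 0\rarrow\overline F\oplus M\rarrow F\rarrow\overline F\rarrow0.
$$
 Put $M_0=M$, and choose exact sequences
$0\to M_{j+1}\to P_j\to M_j\to0$ with projective $R$-modules~$P_j$.
 All the $M_j$ are flat.
 The direct sum of all these sequences, including the first one, has
the form
$$
 0\rarrow T\rarrow F\oplus\bigoplus\nolimits_{j\ge0}P_j\rarrow T\rarrow0,
 \qquad T=\overline F\oplus\bigoplus\nolimits_{j\ge0}M_j.
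$$
 By Theorem~\ref{known-results}(a), the $R$-module $T$ is projective.
 Thus so is its direct summand~$M$.
\end{proof}

 We will repeatedly use the isomorphism
$\Ext^n_S(F,C)\simeq\Ext^n_{S'}(S'\ot_SF,\>C)$, valid for a ring
homomorphism $S\rarrow S'$, a flat $S$-module $F$, and
an $S'$-module~$C$.

\begin{prop} \label{commutative-prop}
 Let $D$ be Nagata's domain over a field of cardinality at
least\/~$\aleph_\omega$.
 Then there is a commutative $D$-algebra $A$, free as a $D$-module, such
that the relatively cotorsion conjecture fails for $D\rarrow A$.
\end{prop}

\begin{proof}
 Let $B$ be the polynomial ring over $D$ in variables $y_x$ indexed by
the nonzero elements $x\in P$.
 Let $\varepsilon\colon B\rarrow D$ be the $D$-algebra homomorphism with
$\varepsilon(y_x)=x$.
 Let $\varepsilon_x\colon B\rarrow D$ be given by the same formula,
except that $\varepsilon_x(y_x)=0$.
 Put $U=\bigoplus_xB/\ker\varepsilon_x$ and $A=B\ltimes(B\oplus U)$.
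 We view $D$-modules as $A$-modules via
$A\rarrow B\overset\varepsilon\rarrow D$.

 Let $F$ be a $D$-projective flat $A$-module.
 By Lemma~\ref{square-zero-lemma}, all the $D$-modules
$D\ot_{\varepsilon_x}\overline F$ are projective.
 If a $D$-module $C$ is annihilated by $x$, then the actions of $B$ on
$C$ via $\varepsilon$ and $\varepsilon_x$ coincide.
 So
$$
 \Ext_A^n(F,C)\simeq\Ext_B^n(\overline F,C)\simeq
 \Ext_D^n(D\ot_{\varepsilon_x}\overline F,\>C)=0
 \qquad\text{for }n\ge1.
$$
 The class of all $C$ with $\Ext^n_A(F,C)=0$ for $n\ge1$ is closed under
products, extensions, and cokernels of injective maps.
 Therefore it contains~$\sT$.
 It also contains every $Q$-vector space $C$, since then
$\Ext^n_A(F,C)\simeq\Ext^n_Q(Q\ot_AF,\>C)$.
 Thus the complex $N^\bu$ from Corollary~\ref{acyclic-cor} is an acyclic
complex of $A/D$-cotorsion modules.

 Let $B[y^{-1}]$ be the ring $B$ with all the variables $y_x$ inverted.
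 Consider the flat $A$-module $F_0=A\ot_BB[y^{-1}]$.
 We have $U\ot_BB[y^{-1}]=0$, so $F_0\simeq B[y^{-1}]^2$ is a free
$D$-module.
 On the other hand, $D\ot_AF_0=D\ot_\varepsilon B[y^{-1}]=Q$.
 Hence the complex $\Hom_A(F_0,N^\bu)\simeq\Hom_D(Q,N^\bu)$ is not
acyclic.
 So some module of cocycles of $N^\bu$ is not $A/D$-cotorsion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-threshold}]
 If $|K|<\aleph_\omega$, then $|D|<\aleph_\omega$.
 So (1) implies (2), (4), and~(5) by Theorem~\ref{known-results}(c) and
Proposition~\ref{finite-dimension-prop}.
 The implications (2)$\,\Rightarrow\,$(3) and (5)$\,\Rightarrow\,$(6)
are obvious.

 Assume that $|K|\ge\aleph_\omega$.
 By Theorem~\ref{main-resolution}, the pair $(\sF_Q,\sC_Q)$ does not
have the periodicity property.
 So (3) fails by~\cite[Theorem~9.9\,(1)\,$\Rightarrow$\,(10)]{Pos}.
 The zero prime ideal belongs to the cosupport of the complex $X^\bu$
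from Theorem~\ref{complex-X-theorem}, but not to the cosupport of any of
its terms.
 So (4) fails.
 Finally, (6) fails by Proposition~\ref{commutative-prop}.
\end{proof}

 For a general Noetherian base ring $R$, we use a different
homomorphism into $R$ for each of the local rings~$D_k$.

\begin{lem} \label{descent-lemma}
 Let $K$ be a purely transcendental extension of a prime field, of
transcendence degree\/~$\aleph_\omega$, and let $R$ be a commutative
Noetherian $K$-algebra of infinite Krull dimension.
 Then for every $k\ge1$ there is a ring homomorphism
$\phi_k\colon P\rarrow R$ with the following property.
 If $M$ is a $P$-module and $R\ot_{\phi_k}M$ is projective over $R$,
then $D_k\ot_PM$ is projective over~$D_k$.
\end{lem}

\begin{proof}
 Let $K_k\subset Q$ be the field generated over $K$ by the variables
outside~$\Sigma_k$.
 Then $D_k$ is the local ring of $K_k[\Sigma_k]$ at the origin.
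 As an abstract field, $K_k$ is isomorphic to~$K$.

 The ring $R$ has prime ideals of all finite heights.
 Choose a prime $\q$ of height $|\Sigma_k|$ and elements of $\q$ forming
a system of parameters in~$R_\q$.
 Define a homomorphism $K_k[\Sigma_k]\rarrow R$ by mapping $K_k$
isomorphically onto $K\subset R$ and the variables to the chosen
elements.
 Let $\phi_k$ be its restriction to~$P$.
 (It need not be $K$-linear.)

 The map $\phi_k$ extends to a local homomorphism $D_k\rarrow R_\q$
taking every system of parameters to a system of parameters.
 Let $S$ be a balanced big Cohen--Macaulay $R_\q$-algebra.
 Then $S$ is also balanced big Cohen--Macaulay over $D_k$, and so it is
faithfully flat over~$D_k$; see Theorem~\ref{known-results}(e).
 It remains to apply Theorem~\ref{known-results}(d), noticing that
$S\ot_{D_k}(D_k\ot_PM)\simeq S\ot_R(R\ot_{\phi_k}M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-conjecture}]
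 If the Krull dimension of $R$ is finite, the conjecture holds over $R$
by Theorem~\ref{known-results}(c) and
Proposition~\ref{finite-dimension-prop}(b).
 Assume that it is infinite.
 The ring $R$ contains a field $K$ as in Lemma~\ref{descent-lemma}.
 Let $D$ be Nagata's domain over~$K$.

 Let $\widetilde P$ be the polynomial ring over $P$ in variables $y_x$
indexed by the nonzero elements $x\in P$.
 Define $P$-algebra homomorphisms $\varepsilon$,
$\varepsilon_x\colon\widetilde P\rarrow P$ by the formulas from
the proof of Proposition~\ref{commutative-prop}.
 We view $D$-modules as $\widetilde P$-modules via~$\varepsilon$.
 The commutative ring $B=R\ot_K\widetilde P$ is free as a module over
$R$ and over~$\widetilde P$.
 For $k\ge1$ and $0\ne x\in P$, put
$$
 U_{k,x}=R\ot_{\phi_k\varepsilon_x}B,
$$
where the tensor product is taken over~$\widetilde P$.
 This is an $R$-$B$-bimodule, free as a left $R$-module.
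 Make it a $B$-$B$-bimodule by letting $B$ act on the left through
the $R$-algebra homomorphism $B\rarrow R$ annihilating all
the variables.
 Put $U=\bigoplus_{k,x}U_{k,x}$ and $A=B\ltimes(B\oplus U)$.
 Then $A$ is a free left $R$-module.

 For a $D$-module $C$, view the $B$-module
$C^\sharp=\Hom_{\widetilde P}(B,C)$ as an $A$-module via $A\rarrow B$.
 The functor $C\longmapsto C^\sharp$ is exact.
 For any flat $A$-module $F$ and all $n\ge0$, we have
\begin{equation} \label{sharp-ext}
 \Ext^n_A(F,C^\sharp)\simeq\Ext^n_B(\overline F,C^\sharp)\simeq
 \Ext^n_{\widetilde P}(\overline F,C).
\end{equation}
 Notice that $\overline F$ is flat over~$\widetilde P$.

 Suppose that $F$ is also $R$-projective.
 By Lemma~\ref{square-zero-lemma}, the $R$-modules
$U_{k,x}\ot_B\overline F=R\ot_{\phi_k\varepsilon_x}\overline F$ are
projective.
 By Lemma~\ref{descent-lemma}, so are the $D_k$-modules
$D_k\ot_{\varepsilon_x}\overline F$.
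 If $C$ is a module over $D_k/xD_k$, then the actions of $\widetilde P$
on $C$ via $\varepsilon$ and $\varepsilon_x$ coincide.
 Hence the right-hand side of~\eqref{sharp-ext} is isomorphic to
$\Ext^n_{D_k}(D_k\ot_{\varepsilon_x}\overline F,\>C)$, which vanishes
for $n\ge1$.
 As in Proposition~\ref{commutative-prop}, the vanishing extends to all
$C\in\sT$, and it also holds for $Q$-vector spaces.
 Therefore $(N^\bu)^\sharp$ is an acyclic complex of $A/R$-cotorsion
modules.

 Finally, consider the flat $A$-module $F_0=A\ot_BB[y^{-1}]$.
 The variable $y_x$ acts by zero on the right on $U_{k,x}$, so
$U\ot_BB[y^{-1}]=0$.
 Hence $F_0\simeq B[y^{-1}]^2$ is a free $R$-module.
 We have $\overline F_0=B[y^{-1}]$ and
$P\ot_\varepsilon B[y^{-1}]\simeq R\ot_KQ$.
 By~\eqref{sharp-ext} for $n=0$,
$$
 \Hom_A(F_0,(N^\bu)^\sharp)\simeq\Hom_P(R\ot_KQ,\>N^\bu).
$$
 The right-hand side is a nonempty product of copies of the complex
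$\Hom_D(Q,N^\bu)$, which is not acyclic.
 Thus some module of cocycles of $(N^\bu)^\sharp$ is not
$A/R$-cotorsion.
\end{proof}

\begin{rem}
 For the homomorphisms $R\rarrow A$ constructed in this section, all
the equivalent conditions of~\cite[Corollary~11.3]{Pos} fail.
 In particular, the exact category of $R$-projective flat $A$-modules
contains an acyclic complex that is not Becker-coacyclic, and
the kernel category in the recollement of~\cite[Theorem~9.8]{Pos} is
nonzero.
 By~\cite[Theorems~3.3 and~9.9]{Pos}, the same two conclusions hold for
the exact category $\sF_Q$ over Nagata's domain with
$|K|\ge\aleph_\omega$.
\end{rem}

\bigskip

\end{document}
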